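\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\CQ}{\mathcal Q}
\newcommand{\SA}{\mathcal A}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\colim}{\operatorname{colim}}

\numberwithin{equation}{section}

\begin{document}

\title[Acyclic Groups and QCA Representations]{Acyclic Groups and the Linearization of QCA Representations}
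\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Yang proved that a stably or weakly linearizable representation of a rationally acyclic group $G$ by quantum cellular automata (QCA) induces a null-homotopic map from $BG$ to the $K$-theory space of quantum spin systems. Their obstruction theory for linearization rests on this theorem. We give a short proof, valid over every field and in the unitary case. Every linear onsite action of $G$ extends to a direct limit of groups of monomial matrices over $G$, and the K\"unneth formula shows that this limit is acyclic. Apart from elementary group homology, the proof uses only the universal property of the plus-construction.
\end{abstract}

\maketitle

\renewcommand\contentsname{Table of Contents}
\tableofcontents

\section{Introduction}

\subsection{Ancillas and Linearization}
Fell's absorption principle in representation theory can be put in one line:
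\begin{quote}
\centering
The regular representation absorbs every linear representation.
\end{quote}

Consider what this means for a single particle, whose finite dimensional state space $V$ over a field $\Fbb$ carries a linear action of a group $G$. We are allowed to adjoin an \textit{ancilla}, that is, to tensor $V$ with another finite dimensional space. This freedom can be used in two ways.

\medskip
\noindent\textbf{Enlarging the Space.} If $G$ is finite, take the ancilla $\Fbb[G]$. The map $v\otimes h\mapsto h^{-1}v\otimes h$ turns the diagonal action on $V\otimes\Fbb[G]$ into the action on the second factor alone. Hence an invariant that takes tensor products to sums in an abelian group cannot distinguish $V$ from a trivial representation. For infinite $G$ this ancilla is too large.

\medskip
\noindent\textbf{Enlarging the Group.} For any $G$, take the trivial ancilla $\Fbb^n$. The diagonal action on $V\otimes\Fbb^n=V^{\oplus n}$ extends to the wreath product $G^n\rtimes\Sigma_n$, which acts on the summands separately and permutes them. Hence a natural invariant of $V$ that ignores trivial ancillas is restricted from each of these larger groups. This is the approach we follow.

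\medskip
In a many-body system, each point $x$ of a metric space $X$ carries a particle with state space $\Fbb^{q_x}$. A symmetry is then a \textit{QCA representation} $\varphi\colon G\to\CQ(X,q)$, where $\CQ(X,q)$ is the group of locality-preserving automorphisms of the algebra of observables. It is \textit{linearizable} if it is conjugate to a tensor product of linear actions on the individual particles. The \textit{stable} and \textit{weak} variants of this condition allow ancillas; Section~\ref{sec::background} has the definitions. Ji and Yang \cite{JY26b} attach to $\varphi$ a map
\[
\varphi^{st}\colon BG\longrightarrow K(\mathbf C(X;\Fbb))_1
\]
to the identity component of the $K$-theory space of quantum spin systems, which they constructed in \cite{JY26a}.

\begin{question*}
Why is the homotopy class of $\varphi^{st}$ an obstruction to linearizing $\varphi$?
\end{question*}

\subsection{Acyclic Groups and Null-Homotopies}
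A group $G$ is \textit{acyclic} if $H_d(G;\Zbb)=0$ for all $d>0$. It is \textit{rationally acyclic} if $H_d(G;\Qbb)=0$ for all $d>0$, or equivalently if its rational cohomology vanishes in positive degrees. All finite groups are rationally acyclic. We reprove the main theorem of \cite{JY26b}, which is Theorem A there.

\begin{restatable}[Ji--Yang]{introthm}{mainNull}\label{thm::main}
Let $\Fbb$ be a field, $G$ a rationally acyclic group, and $\varphi\colon G\to\CQ(X,q)$ a QCA representation over $\Fbb$. If $\varphi$ is stably or weakly linearizable, then $\varphi^{st}$ is null-homotopic.
\end{restatable}

We deduce it from the following statement, which applies whether or not $\varphi$ can be linearized.

\begin{restatable}{introthm}{ancilla}\label{thm::ancilla}
Let $\varphi$ and $\psi$ be QCA representations of a rationally acyclic group $G$ on $X$. If $\psi$ is linearly onsite, then $(\varphi\otimes\psi)^{st}$ and $\varphi^{st}$ are homotopic.
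\end{restatable}

\noindent\textbf{The Argument.} The wreath products $G^n\rtimes\Sigma_n$ form a directed system under divisibility of $n$. Its union $W$ contains $G$, and $\psi$ extends to $W$. The homology of $W$ is torsion in positive degrees, because $G$ is rationally acyclic. On the other hand, block sums of matrices show that the first nonzero reduced homology group of $W$ would be torsion-free. So $W$ is acyclic, and the plus-construction does not see an action that factors through it.

\medskip
\noindent\textbf{Obstruction Classes.} The same proof covers unitary QCA (Section~\ref{sec::unitary}). In Section~\ref{sec::cohomology} we recover the cohomological form of the result, Theorem C of \cite{JY26b}.

\begin{restatable}[Ji--Yang]{introthm}{classes}\label{thm::classes}
Let $\varphi$ be a stably or weakly linearizable QCA representation, algebraic or unitary, of a rationally acyclic group. Then $B\varphi$ has compatible lifts to all stages of the Dror tower, and all the resulting universal obstruction classes $u_i(\varphi)$ are zero.
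\end{restatable}

The partial converse to Theorem~\ref{thm::main} and the computations of QCA spaces in \cite{JY26b} are separate results, which we do not revisit.

\medskip
\noindent\textbf{Earlier Work.} The only previous proof of Theorem~\ref{thm::main} that we know is the one in \cite[Section 3.1]{JY26b}. It identifies the plus-construction of the stabilized onsite linear group with a group completion. Following May \cite{May77}, it then uses the group completion theorem and the distributivity formula for the homology of $\mathbb E_\infty$-ring spaces \cite{CLM76} to show that this space has no reduced mod $p$ homology. Localization of nilpotent spaces makes its homotopy groups rational, obstruction theory gives a null-homotopy, and the $H$-space structure of the target cancels the ancilla. For a single site, Dubey and Ji \cite{DJ26} prove the rationality statement without multiplicative infinite loop space theory, using homological stability for general linear groups instead. Ramzi and Yakerson \cite{RY25} treat such localizations for general $\mathbb E_\infty$-monoids.

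The proof below uses none of these tools and does not pass through the rationality statement. From \cite{JY26a,JY26b} it takes only definitions. Kapustin and Xu \cite{KX26} have recently shown that another homotopical anomaly vanishes on onsite actions. That anomaly has a different, unstabilized target, and they leave open its comparison with $\varphi^{st}$.

Our ingredients are classical. Proving acyclicity by the K\"unneth formula and induction on the degree is the method of Mather \cite{Mat71} and Wagoner \cite{Wag72}. The last step of our induction is Eckmann's argument for spaces with means \cite{Eck54}. Every group embeds in an acyclic group \cite{KT76,BDH80}, for instance in a labelled Thompson group \cite{PW25}, whose labels are duplicated under subdivision as the entries of our matrices are. What matters about $W$ is that finite dimensional representations of $G$ extend to it after stabilization. Its acyclicity is what the Barratt--Priddy--Quillen theorem and the localization results above would predict, and we claim no priority for that statement. The contribution of this note is to reduce Theorem~\ref{thm::main} to it and to prove it directly.

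\section{QCA Representations and Their Linearizations}\label{sec::background}

The definitions in this section are those of \cite[Section 2]{JY26b}. Fix a field $\Fbb$ and a metric space $X$. We will not need the bounded geometry assumption made there. All groups are discrete.

\subsection{QCA and Stabilization}
A \textit{spin system} is a function $q\colon X\to\Zbb_{>0}$ such that $\{x: q_x>1\}$ meets each bounded set in a finite set. Its algebra of observables is the restricted tensor product $\SA(X,q)=\bigotimes_{x}M_{q_x}(\Fbb)$. A \textit{QCA} is an $\Fbb$-algebra automorphism of $\SA(X,q)$ that enlarges supports by at most a fixed distance. These form a group $\CQ(X,q)$.

For matrices $a$ and $b$, we write $a\otimes b$ for the block matrix $(a_{ij}b)$. This product is strictly associative. Applying it at each site identifies $\SA(X,q)\otimes\SA(X,r)$ with $\SA(X,qr)$, and so gives strictly associative group homomorphisms
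\[
\otimes\colon\CQ(X,q)\times\CQ(X,r)\longrightarrow\CQ(X,qr).
\]
Put $\GL(X,q)=\prod_{x}\GL_{q_x}(\Fbb)$. Conjugation at each site defines a homomorphism $\Ad\colon\GL(X,q)\to\CQ(X,q)$, compatible with $\otimes$.

Spin systems form a directed set under pointwise divisibility. The injections $\alpha\mapsto\alpha\otimes\id$ and $(u_x)\mapsto(u_x\otimes I)$ define the colimits
\[
\CQ(X)=\colim_q\CQ(X,q),\qquad \GL_\otimes(X)=\colim_q\GL(X,q),
\]
and $\Ad$ passes to a homomorphism $\GL_\otimes(X)\to\CQ(X)$. We regard each stage as a subgroup of its colimit.

\subsection{Notions of Linearizability}
A \textit{QCA representation} of $G$ is a homomorphism $\varphi\colon G\to\CQ(X,q)$ for some spin system $q$. Two of them have the tensor product $(\varphi\otimes\psi)(g)=\varphi(g)\otimes\psi(g)$.

\begin{defn}\label{def::lin}
A QCA representation $\varphi\colon G\to\CQ(X,q)$ is
\begin{enumerate}[leftmargin=*]
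\item \textit{linearly onsite} if $\varphi=\Ad\circ\rho$ for a homomorphism $\rho\colon G\to\GL(X,q)$;
\item \textit{linearizable} if $\beta\varphi\beta^{-1}$ is linearly onsite for some $\beta\in\CQ(X,q)$;
\item \textit{stably linearizable} if $\varphi\otimes\psi$ is linearizable for some linearly onsite $\psi$;
\item \textit{weakly linearizable} if $\beta\varphi\beta^{-1}=\Ad\circ\rho$ as maps to $\CQ(X)$, for some $\beta\in\CQ(X)$ and some homomorphism $\rho\colon G\to\GL_\otimes(X)$.
\end{enumerate}
\end{defn}

Allowing $\psi$ in (3) to be merely linearizable gives the same notion, since conjugating $\psi$ by $\gamma$ conjugates $\varphi\otimes\psi$ by $\id\otimes\gamma$. The weak condition also needs no separate treatment.

\begin{lemma}\label{lem::weak}
Every weakly linearizable QCA representation is stably linearizable.
\end{lemma}

\begin{proof}
Take $\beta$ and $\rho$ as in (4), and choose a multiple $s=qr$ of $q$ with $\beta\in\CQ(X,s)$. Then $\chi=\beta(\varphi\otimes\id_r)\beta^{-1}$ takes values in $\CQ(X,s)$. Given $g\in G$, represent $\rho(g)$ by $(u_x)\in\GL(X,st)$, where $t$ may depend on $g$. In $\CQ(X,st)$ we have $\Ad((u_x))=\chi(g)\otimes\id_t$. Hence each $u_x$ commutes with $I_{s_x}\otimes M_{t_x}(\Fbb)$, so $u_x=v_x\otimes I_{t_x}$ with $v_x\in\GL_{s_x}(\Fbb)$. Thus $\rho$ takes values in $\GL(X,s)$, and $\chi$ is linearly onsite. So (3) holds with $\psi$ the trivial representation on $r$.
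\end{proof}

\begin{remark}
A remark in \cite[Section 2.2]{JY26b} sets the weak conditions apart from the others when $G$ is infinite. The proof above shows that they add something new only for homomorphisms $G\to\CQ(X)$ whose image lies in no single $\CQ(X,q)$. Such homomorphisms do not occur in Theorem~\ref{thm::main}.
\end{remark}

\section{Homotopical Triviality of Linear Ancillas}\label{sec::homotopy}

Spaces are connected CW complexes, and maps and homotopies are based. A space is \textit{acyclic} if its reduced integral homology vanishes, and a map is \textit{acyclic} if its homotopy fiber is. The \textit{plus-construction} of $Y$ is an acyclic map $Y\to Y^+$ whose kernel on $\pi_1$ is the maximal perfect subgroup. We use its standard universal property in the following form.

\begin{theorem}[Quillen; see {\cite[Section 3]{HH79}} or {\cite[Theorem IV.1.5]{Wei13}}]\label{thm::quillen}
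Let $p\colon Y\to Y'$ be an acyclic map, and let $f\colon Y\to Z$ be a map with $\ker\pi_1(p)\subseteq\ker\pi_1(f)$. Then $f\simeq h\circ p$ for some map $h\colon Y'\to Z$.
\end{theorem}

In particular, a map $Y\to Z$ induces a map $Y^+\to Z^+$ compatible with it up to homotopy.

\begin{defn}
For a QCA representation $\varphi\colon G\to\CQ(X,q)$, let $\varphi^+$ be the composite
\[
BG\xrightarrow{B\varphi}B\CQ(X)\longrightarrow B\CQ(X)^+.
\]
The \textit{stabilization} $\varphi^{st}$ of \cite[Section 3]{JY26b} is $\varphi^+$ followed by a fixed equivalence $B\CQ(X)^+\to K(\mathbf C(X;\Fbb))_1$.
\end{defn}

It therefore suffices to prove the next two theorems with $\varphi^+$ in place of $\varphi^{st}$. No property of the $K$-theory space will be used.

\mainNull*

\ancilla*

\subsection{Null-Homotopies from Monomial Matrices}\label{sec::proof}
Both proofs rest on one group.

\begin{construction}\label{constr::W}
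Let $W_n$ be the group of $n\times n$ matrices over $\Zbb[G]$ that have exactly one nonzero entry in each row and column, this entry being an element of $G$. Thus $W_n\cong G^n\rtimes\Sigma_n$ and $W_1=G$. Replacing each entry $a$ by the block $aI_k$ gives injective homomorphisms
\[
W_n\longrightarrow W_{nk},\qquad w\longmapsto w\otimes I_k.
\]
Let $W$ be the resulting directed union over the positive integers ordered by divisibility.
\end{construction}

We need two properties of $W$. We state them now and prove them after deducing the theorems.

\begin{lemma}\label{lem::extend}
Let $\varphi$ and $\psi$ be QCA representations of $G$, with $\psi$ linearly onsite. There is a homomorphism $\Theta\colon G\times W\to\CQ(X)$ such that, for all $g\in G$,
\[
\Theta(g,1)=\varphi(g)\qquad\text{and}\qquad\Theta(g,g)=(\varphi\otimes\psi)(g).
\]
\end{lemma}

\begin{lemma}\label{lem::acyclic}
If $G$ is rationally acyclic, then $W$ is acyclic.
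\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm::ancilla}]
Take $\Theta$ from Lemma~\ref{lem::extend}, and let $f$ be the composite
\[
BG\times BW\xrightarrow{B\Theta}B\CQ(X)\longrightarrow B\CQ(X)^+.
\]
The projection $p\colon BG\times BW\to BG$ has fiber $BW$, so it is acyclic by Lemma~\ref{lem::acyclic}. Its kernel on $\pi_1$ is $W$, which is perfect because $H_1(W;\Zbb)=0$. The image of this kernel under $\Theta$ is a perfect subgroup of $\CQ(X)$, so it dies in $\pi_1(B\CQ(X)^+)$. By Theorem~\ref{thm::quillen}, $f\simeq h\circ p$ for some $h$. The homomorphisms $g\mapsto(g,1)$ and $g\mapsto(g,g)$ induce two sections of $p$. Restricting $f$ along them gives
\[
\varphi^+\simeq h\simeq(\varphi\otimes\psi)^+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
By Lemma~\ref{lem::weak}, $\varphi$ is stably linearizable in either case. So $\varphi\otimes\psi=\beta\chi\beta^{-1}$ for a QCA $\beta$ and linearly onsite representations $\psi$ and $\chi$. Let $\mathbf 1$ be the trivial representation on the constant spin system $1$. Two applications of the homotopy just constructed give
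\[
\varphi^+\simeq(\varphi\otimes\psi)^+=(\beta\chi\beta^{-1})^+
\qquad\text{and}\qquad
\chi^+=(\mathbf 1\otimes\chi)^+\simeq\mathbf 1^+=*.
\]
Up to homotopy, $(\beta\chi\beta^{-1})^+$ is $\chi^+$ followed by the self-map of $B\CQ(X)^+$ induced by conjugation by $\beta$. Hence $\varphi^+$ is null-homotopic.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem::extend}]
Let $\varphi$ take values in $\CQ(X,q)$, and write $\psi=\Ad\circ\rho$ with $\rho=(\rho_x)\colon G\to\GL(X,r)$. Put $\Lambda=\{x:r_x>1\}$. For $n\geq1$, let $\underline n$ be the spin system equal to $n$ on $\Lambda$ and to $1$ elsewhere. Define $\rho^{(n)}\colon W_n\to\GL(X,r\underline n)$ by
\begin{equation}\label{eq::extend}
\rho^{(n)}_x(w)=\sum_{i,j=1}^n\rho_x(w_{ij})\otimes E_{ij}\quad\text{for }x\in\Lambda,
\qquad
\rho^{(n)}_x(w)=1\quad\text{for }x\notin\Lambda.
\end{equation}
Here the $E_{ij}$ are the matrix units and $\rho_x(0)=0$. For $x\in\Lambda$, this is the restriction of the ring homomorphism $M_n(\Zbb[G])\to M_{r_x}(\Fbb)\otimes M_n(\Fbb)$ induced by $\rho_x$, and
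\[
\rho^{(nk)}_x(w\otimes I_k)=\rho^{(n)}_x(w)\otimes I_k.
\]
Therefore the homomorphisms
\[
\Theta_n\colon G\times W_n\longrightarrow\CQ(X,qr\underline n),\qquad
\Theta_n(g,w)=\varphi(g)\otimes\Ad\bigl(\rho^{(n)}(w)\bigr)
\]
satisfy $\Theta_{nk}(g,w\otimes I_k)=\Theta_n(g,w)\otimes\id$. They define a homomorphism $\Theta\colon G\times W\to\CQ(X)$.

At sites outside $\Lambda$, the matrices $\rho_x(g)$ are scalars and conjugate trivially. So $\Ad\circ\rho^{(1)}=\psi$, and $\Theta(g,g)=\varphi(g)\otimes\psi(g)$. Finally, $\Theta(g,1)=\varphi(g)\otimes\id$, which equals $\varphi(g)$ in $\CQ(X)$.
\end{proof}

For the second lemma we use four standard facts about group homology \cite{Bro82}. Coefficients are integral unless shown.
\begin{enumerate}[label=(H\arabic*), leftmargin=*]
\item Homology commutes with directed unions.
\item Conjugate homomorphisms induce the same map on homology.
\item (Transfer.) The inclusion of a subgroup of finite index is surjective on rational homology.
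\item (K\"unneth.) A finite product of rationally acyclic groups is rationally acyclic. If $d>0$ and $H_i(\Gamma)=0$ for $0<i<d$, then the projections induce an isomorphism $H_d(\Gamma^m)\cong H_d(\Gamma)^m$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem::acyclic}]
The subgroup $G^n$ has finite index in $W_n$. By (H4), (H3) and (H1), $W$ is rationally acyclic. So $H_d(W)$ is a torsion group for every $d>0$.

We prove $H_d(W)=0$ by induction on $d>0$. Assume that $H_i(W)=0$ for $0<i<d$, and let $z\in H_d(W)$. Choose $m\geq1$ with $mz=0$. The block sums $W_n^m\to W_{mn}$ satisfy
\[
\diag(w_1\otimes I_k,\dots,w_m\otimes I_k)=\diag(w_1,\dots,w_m)\otimes I_k,
\]
so they define a homomorphism $\mu\colon W^m\to W$. Let $\Delta\colon W\to W^m$ be the diagonal, and let $e_j\colon W\to W^m$ be the inclusion of the $j$th factor. By (H4),
\begin{equation}\label{eq::kunneth}
\Delta_*z=\sum_{j=1}^m(e_j)_*z,
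\end{equation}
since both sides project to $z$ in each factor.

By (H1), $z$ comes from some $W_n$. On this subgroup we have
\[
\mu\Delta(w)=I_m\otimes w,\qquad \mu e_j(w)=\diag(I_n,\dots,w,\dots,I_n),
\]
with $w$ in the $j$th block. The permutation matrix in $W_{mn}$ that exchanges the two tensor factors conjugates $I_m\otimes w$ to $w\otimes I_m$ for all $w\in W_n$, and $w\otimes I_m=w$ in $W$. So $\mu_*\Delta_*z=z$ by (H2). The permutation matrix that exchanges the first and $j$th blocks shows in the same way that $\mu_*(e_j)_*z=\mu_*(e_1)_*z$. Applying $\mu_*$ to \eqref{eq::kunneth} now gives
\[
z=m\cdot\mu_*(e_1)_*z=\mu_*(e_1)_*(mz)=0.\qedhere
\]
\end{proof}

\subsection{The Unitary Case}\label{sec::unitary}
For $\Fbb=\Cbb$, let $\CQ^*(X,q)$ be the group of QCA that preserve adjoints, and let $\CQ^*(X)$ be the colimit of these groups. The unitary versions of Definition~\ref{def::lin} and of $\varphi^+$ are obtained by replacing $\CQ$ with $\CQ^*$ and $\GL_{q_x}(\Fbb)$ with the discrete group $\mathrm U(q_x)$. The stabilization $\varphi^{st}$ is then $\varphi^+$ followed by a fixed equivalence $B\CQ^*(X)^+\to K(\mathbf C^*(X))_1$; see \cite[Section 3.3]{JY26b}.

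\begin{theorem}\label{thm::unitary}
Theorems~\ref{thm::main} and~\ref{thm::ancilla} hold for unitary QCA representations.
\end{theorem}

\begin{proof}
We only need to check that the matrices we constructed are unitary. In Lemma~\ref{lem::weak}, $v_x$ is unitary because $v_x\otimes I_{t_x}$ is. In \eqref{eq::extend}, $\rho_x^{(n)}(w)$ permutes $n$ orthogonal copies of $\Cbb^{r_x}$ and acts unitarily on each. The rest of the argument is unchanged.
\end{proof}

\section{Vanishing of the Obstruction Classes}\label{sec::cohomology}

Let $Q$ be $\CQ(X)$ or $\CQ^*(X)$. The classes of \cite[Section 4]{JY26b} come from Dror's tower \cite{Dro72}
\[
\cdots\longrightarrow Y_2\longrightarrow Y_1\longrightarrow Y_0=BQ.
\]
We need only its shape: for each $i\geq0$ there is an abelian group $A_i$ such that $Y_{i+1}$ is the homotopy fiber of a map $\iota_i\colon Y_i\to K(A_i,i+1)$. Once a lift $\widetilde\varphi_i\colon BG\to Y_i$ of $B\varphi$ has been chosen, the next \textit{universal obstruction class} is
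\[
u_{i+1}(\varphi)=\widetilde\varphi_i^{\,*}\iota_i\in H^{i+1}(BG;A_i).
\]

\classes*

\begin{proof}
Let $F$ be the homotopy fiber of $BQ\to BQ^+$. It is acyclic, so $H^{i+1}(F;A_i)=0$ for all $i\geq0$. Hence the map $F\to Y_0$ lifts successively to every $Y_i$. We showed in Section~\ref{sec::homotopy} that $\varphi^+$ is null-homotopic, so $B\varphi$ factors through $F$ up to homotopy. The composites $BG\to F\to Y_i$ are compatible lifts. For these lifts, each $u_{i+1}(\varphi)$ is pulled back from $H^{i+1}(F;A_i)=0$.
\end{proof}

\end{document}
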